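\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\iop}{\mathcal{I}}
\newcommand{\indc}{\mathbf{1}}

\title{Uniqueness for random H\"older velocity fields\\ by Picard iteration, one scale at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
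We give a short proof of a theorem of Colombo, Hess-Childs, and Rowan on autonomous $C^{\alpha-}$ velocity fields that are sums of independent finite range fields. The theorem says that for $\alpha>1/2$, almost surely, integral curves are unique and depend in a bi-Lipschitz way on their starting points while they stay away from the zeros of the field. We add the scales one at a time. Each new scale is independent of the flow built so far, so Hoeffding's inequality supplies the cancellation, and the Picard map then contracts a small ball around the old trajectory. The argument uses no martingales and no change of coordinates. It also lowers the moment hypothesis from $p>d/(\alpha-1/2)$ to $p=1$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:ode}
\begin{cases}\dot X_t=U(X_t),\\ X_0=y,\end{cases}
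\end{equation}
for a random velocity field $U$ on the torus $\T^d=\R^d/\Z^d$, $d\ge1$. The field is H\"older continuous but in general not Lipschitz, so the classical theory gives existence without uniqueness. Colombo, Hess-Childs, and Rowan~\cite{CHR} discovered that randomness restores uniqueness away from the zeros of $U$ once the H\"older exponent exceeds $1/2$. Our purpose is to give an elementary proof of their theorem. We work with their class of fields, and we let $\N=\{0,1,2,\dots\}$.

\begin{assumption}\label{asmp}
The field $U:\T^d\to\R^d$ has a decomposition $U=\sum_{j=0}^\infty u^j$ in which
\begin{enumerate}
\item $u^0,u^1,u^2,\dots$ are independent random fields,
\item $u^j$ has mean zero for every $j\ge1$,
\item and for every $j\ge1$, the restrictions of $u^j$ to any two Borel subsets of $\T^d$ at distance at least $2^{-j}$ are independent.
\end{enumerate}
\end{assumption}

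The regularity of $U$ is encoded in the moment condition
\begin{equation}\label{eq:moments}
\max_{n=0,1,2}\ \sup_{j\in\N}\ 2^{(\alpha-n)j}\big(\E\|\nabla^nu^j\|_{C^0}^p\big)^{1/p}<\infty .
\end{equation}
We write $Z:=\{x\in\T^d:U(x)=0\}$ and $Z_\ep:=\{x\in\T^d:d_{\T^d}(x,Z)\le\ep\}$, with $Z_\ep=\emptyset$ if $Z=\emptyset$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1/2,1)$, let $U$ satisfy Assumption~\ref{asmp}, and let~\eqref{eq:moments} hold with $p=1$.

Then there are random constants $M_\ep\ge1$ such that, almost surely, the following holds for every $\ep>0$. The constant $M_\ep$ is finite, and for every $T\in[0,1]$, any two integral curves $X^1,X^2:[0,T]\to\T^d\setminus Z_\ep$ of $U$ satisfy
\begin{equation}\label{eq:main}
M_\ep^{-1}d_{\T^d}(X^1_0,X^2_0)\le d_{\T^d}(X^1_t,X^2_t)\le M_\ep\, d_{\T^d}(X^1_0,X^2_0),\qquad t\in[0,T].
\end{equation}
Consequently, for every $y$, all solutions of~\eqref{eq:ode} agree until they reach $Z$.
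\end{theorem}

Theorem~1.2 of~\cite{CHR} draws the same conclusion from~\eqref{eq:moments} with some $p>\frac{d}{\alpha-1/2}$. By Jensen's inequality it is contained in Theorem~\ref{thm:main}. Our proof uses no result of~\cite{CHR}. Apart from basic probability and the classical theory of ODEs with $C^1$ coefficients, the only result we quote is Hoeffding's inequality.

Section~\ref{s:outline} explains the idea, and Section~\ref{s:background} relates it to earlier work. The complete proof occupies Sections~\ref{s:notation}--\ref{s:stability} and the one-paragraph Appendix~\ref{s:young}.

\section{Outline of the main ideas}\label{s:outline}

This section is informal and ignores powers of $j$. Let $\Phi^j$ be the flow of the $C^2$ field $U^j:=u^0+\dots+u^j$. It suffices to show that $\nabla\Phi^j_t$ stays close to the identity away from $Z$, for a short time that does not depend on $j$.

\subsection{Averaging along the coarse flow}

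Let $h=2^{-j}$. A trajectory $Y$ of $U^{j-1}$ is \emph{independent} of $u^j$. If it starts away from $Z$, then for a short time it advances in a nearly constant direction at a speed of order one. The integral of $u^j$ along $Y$ is therefore a sum of about $h^{-1}$ centered terms of size $h^{1+\alpha}$, and only neighboring terms are dependent. The same applies to $\nabla u^j$, whose terms have size $h^\alpha$. Hence
\begin{equation}\label{eq:heuristic}
\Big|\int u^j(Y_r)\,dr\Big|\lesssim h^{\alpha+1/2}\qquad\text{and}\qquad\Big|\int\nabla u^j(Y_r)\,dr\Big|\lesssim h^{\alpha-1/2}.
\end{equation}
When $\alpha>1/2$, the first quantity is much smaller than $h$ and the second is summable over the scales. With a slight loss in the exponents, the same bounds hold simultaneously for \emph{all} curves within distance $O(h)$ of $Y$ in a H\"older norm of exponent just above $1/2$. We call this set of curves a tube at scale $j$. A curve in the tube may depend on $u^j$ in any way.

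\subsection{Adding one scale}

The first bound in~\eqref{eq:heuristic} suggests that switching on $u^j$ moves a trajectory by at most $2^{-j}$. Suppose this is known for the earlier scales. Since $\sum_{i\ge k}2^{-i}=2\cdot2^{-k}$, the ball of radius $2^{-j}$ around $Y$ then lies in a tube at every fine scale $k\le j$. Summing the second bound over $k$ shows that $\nabla U^j$ has a small integral along every curve in this ball. This makes the Picard map of $U^j$ a contraction there, and by the first bound it maps the ball into itself. So the new trajectory is indeed within $2^{-j}$ of the old one, and the induction continues. The same contraction estimate controls $\nabla\Phi^j$.

\section{Background and discussion}\label{s:background}

\subsection{Comparison with the original proof}

The theorem and the sweeping mechanism behind~\eqref{eq:heuristic} are due to~\cite{CHR}. So is the idea of measuring the cancellation in this problem by time integrals in $C^\gamma$ with $\gamma>1/2$. To our knowledge, theirs is the only previous proof.

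That proof averages $u^j$ along trajectories of a truncation $U^N$ with $N\ge j$, and these trajectories depend on $u^j$. To obtain a filtration, it turns a spatial direction into time. The velocity becomes a quotient, which is regularized and expanded into scales again~\cite[Section~10]{CHR}. The averages are split into martingales and remainders, and the martingales are estimated by decoupling and sharp moment inequalities~\cite[Section~8]{CHR}. Uniformity in the starting point comes from exponential moments, interpolation, and Sobolev embeddings, and the result is then transferred back to the original coordinates. All of this is done after coupling $U$ to a field with deterministic bounds, which is the source of the condition $p>\frac{d}{\alpha-1/2}$.

None of these steps is needed here. The new ingredient is the induction of Proposition~\ref{prop:flow}, which only asks us to average $u^j$ along curves independent of it. We do not revisit the other results of~\cite{CHR}, such as the counterexamples and separation estimates for $\alpha<1/2$ or the quantitative theory for time-dependent fields.

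\subsection{Sources of the tools}

Lemma~\ref{lem:sewing} is a special case of the sewing lemma~\cite{Young,Gubinelli,FdLP}, and is the basic estimate for the nonlinear Young integrals used in~\cite{CG,GG,CHR}. Proposition~\ref{prop:tube} takes a union bound over a grid of constant shifts and then passes to time-dependent shifts through step functions. This follows Davie's method for SDEs with bounded drift~\cite[Section~3]{Davie}. Truncating at the level of the expected maximum, as in Lemma~\ref{lem:average}, is a device from the work of Hoffmann-J{\o}rgensen~\cite{HJ}. The principle that a Lipschitz flow forces uniqueness goes back to van Kampen~\cite{vK}, and Shaposhnikov~\cite{Shap} used it to shorten Davie's proof. Inductions that add one scale of a velocity field at a time are familiar from iterated homogenization; see for example~\cite{AV}.

\section{Notation and basic facts}\label{s:notation}

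From now on $U$ satisfies the hypotheses of Theorem~\ref{thm:main}, and we fix
\[\gamma\in(1/2,\alpha).\]
We identify fields and sets on $\T^d$ with their periodic lifts to $\R^d$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, so $d_{\T^d}(x,x')=|x-x'|$ whenever $|x-x'|\le1/2$. Let
\[B_j:=\sum_{n=0}^22^{(\alpha-n)j}\|\nabla^nu^j\|_{C^0}.\]
By~\eqref{eq:moments}, $\sup_j\E B_j<\infty$. Markov's inequality and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:Bj}
B_j\le j^2\quad\text{for all large }j.
\end{equation}
On this event $U^j:=\sum_{k=0}^ju^k$ converges uniformly to $U$, and $V:=\sup_j\|U^j\|_{C^0}$ is finite. We let $\Phi^j_t:\R^d\to\R^d$ be the flow of $U^j$, and write $\Phi^j(x)$ for the curve $t\mapsto\Phi^j_t(x)$.

For $\tau\in(0,1]$ and a continuous path $w$ on $[0,\tau]$, we set
\[(\iop w)_t:=\int_0^tw_r\,dr\qquad\text{and}\qquad\|w\|_\tau:=|w_0|+\sup_{0\le s<t\le\tau}\frac{|w_t-w_s|}{(t-s)^\gamma}.\]
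This is a complete norm on $C^\gamma([0,\tau])$, and $\sup|w|\le\|w\|_\tau$. For a field $f$ and a curve $X$, the notation $\iop f(X)$ means the path $t\mapsto\int_0^tf(X_r)\,dr$.

The following lemma is proved in Appendix~\ref{s:young}.

\begin{lemma}\label{lem:sewing}
Let $\tau\in(0,1]$ and let $G:[0,\tau]^2\to\R^m$ be continuous. Suppose that for all $0\le s\le v\le t\le\tau$,
\[\Big|\int_s^tG(r,s)\,dr\Big|\le L(t-s)^\gamma\qquad\text{and}\qquad\Big|\int_v^t\big(G(r,v)-G(r,s)\big)\,dr\Big|\le L(t-s)^{2\gamma}.\]
Then $g_r:=G(r,r)$ satisfies $\|\iop g\|_\tau\le C_\gamma L$, where $C_\gamma:=1+(1-2^{1-2\gamma})^{-1}$.
\end{lemma}

Let $A$ be a continuous matrix-valued path and let $w\in C^\gamma([0,\tau];\R^d)$. The choice $G(r,s)=A_rw_s$ gives Young's inequality
\begin{equation}\label{eq:young}
\|\iop(Aw)\|_\tau\le C_\gamma\|\iop A\|_\tau\|w\|_\tau .
\end{equation}

\section{An elementary averaging lemma}\label{s:average}

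Hoeffding's inequality~\cite[Theorem~2]{Hoeffding} states that a sum $S$ of $m$ independent random variables with values in $[-b,b]$ satisfies
\begin{equation}\label{eq:hoeffding}
\P\big(|S-\E S|\ge\lambda b\sqrt m\big)\le2e^{-\lambda^2/2},\qquad\lambda>0.
\end{equation}
We need a version for integrals of processes that may be unbounded.

\begin{lemma}\label{lem:average}
Let $\xi$ be a continuous, centered, real-valued process on a compact interval $I$ of length $\ell$, and let $\rho>0$. Suppose that the restrictions of $\xi$ to any two closed sets at distance at least $\rho$ are independent, and that $\sup_I|\xi|\le B$ for an integrable random variable $B$. Then for all $b>2\E B$ and $\lambda\ge1$,
\[\P\Big(B\le b\ \text{ and }\ \Big|\int_I\xi_r\,dr\Big|>4\lambda b\sqrt{\rho\ell}\Big)\le4e^{-\lambda^2/2}.\]
\end{lemma}

\begin{proof}
If $\ell\le\rho$, the event is empty. Otherwise, cut $I$ into consecutive blocks of length $\rho$, the last one possibly shorter, and sort them into odd and even blocks. Each class has at most $\lceil\ell/(2\rho)\rceil\le\ell/\rho$ members. Fix one class, let $\zeta_1,\dots,\zeta_m$ be the integrals of $\rho^{-1}\xi$ over its blocks, and let $S:=\sum_i\zeta_i$. Each block is at distance at least $\rho$ from the union of the others in its class, so the $\zeta_i$ are independent. They are centered, and $|\zeta_i|\le B$.

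Let $H$ be the event that $|\zeta_i|\le b$ for all $i$, and let $H_i$ be the event that $i$ is the only index with $|\zeta_i|>b$. The event $H\cup H_i$ is independent of $\zeta_i$, so $\E[\zeta_i\indc_H]=-\E[\zeta_i\indc_{H_i}]$. The $H_i$ are disjoint, hence
\[\big|\E[S\indc_H]\big|\le\sum_i\E[B\indc_{H_i}]\le\E B\le b/2.\]
Also $H\supseteq\{B\le b\}$, so $\P(H)\ge1/2$ by Markov's inequality. Thus $|\E[S\mid H]|\le b$. Conditionally on $H$, the $\zeta_i$ are still independent and take values in $[-b,b]$. Therefore~\eqref{eq:hoeffding} gives
\[\P\big(B\le b\text{ and }|S|>2\lambda b\sqrt m\big)\le\P\big(|S|>b+\lambda b\sqrt m\ \big|\ H\big)\le2e^{-\lambda^2/2}.\]
Since $\rho\sqrt m\le\sqrt{\rho\ell}$, adding the two classes proves the lemma.
\end{proof}

\section{Stability estimates by induction on scales}\label{s:stability}

We first state the probabilistic input, which is the rigorous form of~\eqref{eq:heuristic}. Its proof is given in Section~\ref{ss:tube}. Let $\Lambda_j:=4^{-j}\Z^d$.

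\begin{definition}
For $\kappa\in(0,1]$, a curve $Y$ is \emph{$\kappa$-ballistic} if $d_{\T^d}(Y_t,Y_s)\ge\kappa|t-s|$ for all $s,t\in[0,\kappa]$.
\end{definition}

\begin{proposition}\label{prop:tube}
Fix $\kappa\in(0,1]$. Almost surely, the following holds for all sufficiently large $j$. For every $y\in\Lambda_j$ such that $\Phi^{j-1}(y)$ is $\kappa$-ballistic, every $\tau\in(0,\kappa]$, and every curve $X:[0,\tau]\to\R^d$ with $\|X-\Phi^{j-1}(y)\|_\tau\le4\cdot2^{-j}$, we have
\begin{equation}\label{eq:tube}
\|\iop u^j(X)\|_\tau\le j^{-2}2^{-j}\qquad\text{and}\qquad\|\iop\nabla u^j(X)\|_\tau\le j^{-2}.
\end{equation}
\end{proposition}

Until Section~\ref{ss:tube} the argument is deterministic. We fix a realization for which~\eqref{eq:Bj} holds and the conclusion of Proposition~\ref{prop:tube} holds for every rational $\kappa\in(0,1]$. Almost every realization has these properties.

\begin{proposition}\label{prop:flow}
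Let $Q\subset\R^d$ be a closed ball of positive radius that does not meet $Z$. Then there is $\tau>0$ such that for all $j\in\N$, $x\in Q$, $t\in[0,\tau]$, and $e\in\R^d$,
\begin{equation}\label{eq:near identity}
|\nabla\Phi^j_t(x)e-e|\le\tfrac12|e|.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of constants.} Let $\mu:=\min_Q|U|>0$. Choose a rational $\kappa\in(0,1]$ so small that $\kappa\le\mu/2$, $V\kappa\le1/2$, and $|U(x)-U(x')|\le\mu/4$ whenever $|x-x'|\le V\kappa$. If $y\in Q$ and $\|U-U^k\|_{C^0}\le\mu/4$, then the velocity of $\Phi^k(y)$ stays within $\mu/2$ of $U(y)$ during $[0,\kappa]$. Hence
\[\kappa|t-s|\le|\Phi^k_t(y)-\Phi^k_s(y)|\le\tfrac12,\qquad s,t\in[0,\kappa],\]
and so $\Phi^k(y)$ is $\kappa$-ballistic. We can therefore fix an integer $J\ge4C_\gamma$ such that for every $k>J$,
\begin{enumerate}
\item[(i)] $\Phi^{k-1}(y)$ is $\kappa$-ballistic for all $y\in Q$,
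\item[(ii)] the conclusion of Proposition~\ref{prop:tube} holds at scale $k$,
\item[(iii)] and every point of $Q$ lies within $2^{-k}$ of a point of $Q\cap\Lambda_k$.
\end{enumerate}
The last condition holds for large $k$ because $\Lambda_k$ has mesh $4^{-k}$. Finally, choose $\tau\in(0,\kappa]$ with
\begin{equation}\label{eq:tau}
\tau^\gamma\le\tfrac12\qquad\text{and}\qquad\tau^{1-\gamma}\sum_{k=0}^J\|\nabla u^k\|_{C^0}\le\frac1J.
\end{equation}
We write $\|\cdot\|$ for $\|\cdot\|_\tau$.

\emph{Step 2: good curves.} Call a continuous curve $X:[0,\tau]\to\R^d$ \emph{$j$-good} if $\|\iop\nabla U^j(X)\|\le2/J$. By~\eqref{eq:young} and $J\ge4C_\gamma$, such a curve satisfies
\begin{equation}\label{eq:half}
\big\|\iop\big(\nabla U^j(X)w\big)\big\|\le\tfrac12\|w\|\qquad\text{for all }w\in C^\gamma([0,\tau];\R^d).
\end{equation}
Suppose that $\Phi^j(x)$ is $j$-good for all $x\in Q$. The $C^1$ path $w_t:=\nabla\Phi^j_t(x)e$ solves the variational equation $w-e=\iop(\nabla U^j(\Phi^j(x))w)$. By~\eqref{eq:half}, $\|w-e\|\le\frac12|e|+\frac12\|w-e\|$, that is, $\|w-e\|\le|e|$. Since $w_0=e$ and $\tau^\gamma\le1/2$, this gives~\eqref{eq:near identity}. It also gives $\|w\|\le2|e|$, and integrating along segments in $Q$ we obtain
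\begin{equation}\label{eq:lipschitz}
\|\Phi^j(x)-\Phi^j(y)\|\le2|x-y|,\qquad x,y\in Q.
\end{equation}

\emph{Step 3: the induction.} In view of Step~2, it suffices to prove that for all $j\in\N$ and $x\in Q$,
\begin{equation}\label{eq:induction}
\Phi^j(x)\text{ is $j$-good,}\qquad\text{and}\qquad\|\Phi^j(x)-\Phi^{j-1}(x)\|\le2^{-j}\ \text{ if }j>J.
\end{equation}
For $j\le J$, every curve is $j$-good by~\eqref{eq:tau}. Now let $j>J$ and assume~\eqref{eq:induction}, and hence~\eqref{eq:lipschitz}, for all smaller indices. Fix $x\in Q$ and consider the closed ball
\[\mathcal B:=\big\{X\in C^\gamma([0,\tau];\R^d):\|X-\Phi^{j-1}(x)\|\le2^{-j}\big\}.\]
Let $X\in\mathcal B$ and $J<k\le j$. By (iii) there is $y\in Q\cap\Lambda_k$ with $|x-y|\le2^{-k}$, and
\begin{align*}
\|X-\Phi^{k-1}(y)\|&\le\|X-\Phi^{j-1}(x)\|+\sum_{i=k}^{j-1}\|\Phi^i(x)-\Phi^{i-1}(x)\|+\|\Phi^{k-1}(x)-\Phi^{k-1}(y)\|\\
&\le\sum_{i=k}^j2^{-i}+2\cdot2^{-k}\le4\cdot2^{-k}.
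\end{align*}
By (i) and (ii), $X$ therefore satisfies~\eqref{eq:tube} at every scale $k$ with $J<k\le j$. Together with~\eqref{eq:tau}, this yields
\[\|\iop\nabla U^j(X)\|\le\frac1J+\sum_{k>J}k^{-2}\le\frac2J.\]
So every curve in $\mathcal B$ is $j$-good.

Let $P(X):=x+\iop U^j(X)$ be the Picard map. For $X,X'\in\mathcal B$ and $\theta\in[0,1]$, the curve $X^\theta:=\theta X+(1-\theta)X'$ belongs to $\mathcal B$, so~\eqref{eq:half} gives
\[\|P(X)-P(X')\|\le\int_0^1\big\|\iop\big(\nabla U^j(X^\theta)(X-X')\big)\big\|\,d\theta\le\tfrac12\|X-X'\|.\]
At the center of $\mathcal B$, the first bound in~\eqref{eq:tube} gives
\[\|P(\Phi^{j-1}(x))-\Phi^{j-1}(x)\|=\|\iop u^j(\Phi^{j-1}(x))\|\le\tfrac12\cdot2^{-j}.\]
Thus $P$ is a contraction of $\mathcal B$ into itself. Its fixed point is an integral curve of the $C^1$ field $U^j$ starting at $x$, so it equals $\Phi^j(x)$. Hence $\Phi^j(x)\in\mathcal B$, which proves both parts of~\eqref{eq:induction}.
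\end{proof}

We can now let $j\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ep>0$, and let $D:=\T^d\setminus Z_{\ep/2}$ and $\delta:=\min(\ep/2,1/4)$. The closure of $D$ is compact and disjoint from $Z$, so it is covered by finitely many closed balls that do not meet $Z$. By Proposition~\ref{prop:flow} and periodicity, there is a positive integer $N\ge4V/\delta$ such that~\eqref{eq:near identity} holds for all $j\in\N$, $x\in D$, $t\in[0,1/N]$, and $e\in\R^d$. Take the least such $N$ and set $M_\ep:=2^N$. This is measurable, because $D$ is open and~\eqref{eq:near identity} need only be tested at rational $(t,x,e)$.

Let $0\le s\le t\le T$ with $t-s\le1/N$, and let $X$ be any lift to $\R^d$ of $X^1$ or $X^2$. The flow of the autonomous field $U^j$ satisfies $\partial_t\Phi^j_t(x)=\nabla\Phi^j_t(x)U^j(x)$, so
\[\frac{d}{dr}\Phi^j_{t-r}(X_r)=\nabla\Phi^j_{t-r}(X_r)\,(U-U^j)(X_r),\qquad r\in[s,t].\]
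Since $X_r\in D$, integrating and using~\eqref{eq:near identity} gives
\begin{equation}\label{eq:limit}
|X_t-\Phi^j_{t-s}(X_s)|\le\tfrac32\|U-U^j\|_{C^0}\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}

Let $R_r:=d_{\T^d}(X^1_r,X^2_r)$. We claim that
\begin{equation}\label{eq:step}
\tfrac12R_s\le R_t\le\tfrac32R_s.
\end{equation}
If $R_s>\delta$, this follows from $|R_t-R_s|\le2V/N\le\delta/2$. If $R_s\le\delta$, choose the lifts so that $|X^1_s-X^2_s|=R_s$. The segment between these two points lies in $D$. Integrating~\eqref{eq:near identity} along it and passing to the limit with~\eqref{eq:limit}, we find
\[\big|(X^1_t-X^2_t)-(X^1_s-X^2_s)\big|\le\tfrac12R_s.\]
In particular $|X^1_t-X^2_t|\le3/8$, so $R_t=|X^1_t-X^2_t|$ and~\eqref{eq:step} follows. Applying~\eqref{eq:step} at most $N$ times proves~\eqref{eq:main}.

Finally, suppose two solutions of~\eqref{eq:ode} both avoid $Z$ on a compact time interval starting at $0$. Then they avoid some $Z_\ep$ there, so they coincide by~\eqref{eq:main}, applied on successive intervals of length at most one. By continuity they agree up to the first time either of them reaches $Z$.
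\end{proof}

\subsection{Proof of Proposition~\ref{prop:tube}: averaging along the coarse flow}\label{ss:tube}

\begin{proof}[Proof of Proposition~\ref{prop:tube}]
Constants $C$ depend only on $d$, $\gamma$, and $\kappa$. Given $j\ge1$ and $y\in\Lambda_j$, let $h:=2^{-j}$ and $Y:=\Phi^{j-1}(y)$. For $r\in[0,\kappa]$ and $a\in\R^d$ with $|a|\le4$, define
\[F(r,a):=\big(h^{-\alpha}u^j(Y_r+ha),\ h^{1-\alpha}\nabla u^j(Y_r+ha)\big).\]
By the definition of $B_j$,
\begin{equation}\label{eq:bare}
|F(r,a)|\le B_j\qquad\text{and}\qquad|F(r,a)-F(r,a')|\le B_j|a-a'|.
\end{equation}

\emph{Step 1: constant shifts on a grid.} Condition on $u^0,\dots,u^{j-1}$. This makes $Y$ deterministic and does not change the law of $u^j$. Since $\E u^j=0$, and hence $\E\nabla u^j=0$ by dominated convergence, $F$ is centered. Suppose that $Y$ is $\kappa$-ballistic, and let $\rho:=10h/\kappa$. If $|r-r'|\ge\rho$ and $|a|,|a'|\le4$, then
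\[d_{\T^d}(Y_r+ha,Y_{r'}+ha')\ge10h-8h=2h.\]
The restriction of $(u^j,\nabla u^j)$ to a set is determined by $u^j$ on the $h/2$-neighborhood of that set. So Assumption~\ref{asmp} shows that the restrictions of $F$ to two closed sets of times at distance at least $\rho$ are independent. By~\eqref{eq:bare}, Lemma~\ref{lem:average} thus applies with $B=B_j$ to each scalar component of
\[F(\cdot,a)\qquad\text{and}\qquad\frac{F(\cdot,a)-F(\cdot,a')}{|a-a'|}\quad(a\ne a'),\]
on any interval $[s,t]\subseteq[0,\kappa]$. We take $b=j^2$ and $\lambda=j$, which is allowed for large $j$.

We do this for all $y\in\Lambda_j/\Z^d$, all $a,a'\in\Lambda_j$ of norm at most $4$, and all $s\le t$ in $h^2\Z\cap[0,\kappa]$. This produces at most $C4^{(3d+2)j}$ exceptional events, each of probability at most $4e^{-j^2/2}$, and the total is summable in $j$. By the Borel--Cantelli lemma and~\eqref{eq:Bj}, almost surely for all large $j$ we have $B_j\le j^2$ and
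\begin{equation}\label{eq:grid}
\begin{aligned}
\Big|\int_s^tF(r,a)\,dr\Big|&\le Cj^3\sqrt{h(t-s)},\\
\Big|\int_s^t\big(F(r,a)-F(r,a')\big)\,dr\Big|&\le Cj^3\sqrt{h(t-s)}\,|a-a'|,
\end{aligned}
\end{equation}
for all such $a,a',s,t$ and all $y\in\Lambda_j$ for which $Y$ is $\kappa$-ballistic. We fix such a $j$.

\emph{Step 2: time-dependent shifts.} Let $y,\tau,X$ be as in the statement and put $z:=(X-Y)/h$, so that $\|z\|_\tau\le4$. Let $0\le s\le v\le t\le\tau$ and $\ell:=t-s$. We claim that
\begin{equation}\label{eq:sewing input}
\begin{aligned}
\Big|\int_s^tF(r,z_s)\,dr\Big|&\le Cj^3h^{1-\gamma}\ell^\gamma,\\
\Big|\int_v^t\big(F(r,z_v)-F(r,z_s)\big)\,dr\Big|&\le Cj^3h^{1-\gamma}\ell^{2\gamma}.
\end{aligned}
\end{equation}
If $\ell\le h$, then~\eqref{eq:bare} bounds the two integrals by $j^2\ell$ and $4j^2\ell^{1+\gamma}$, and the claim follows from $\ell\le h^{1-\gamma}\ell^\gamma$.

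If $\ell>h$, round $s,v,t$ and each coordinate of $z_s,z_v$ toward zero to a multiple of $h^2$. By~\eqref{eq:bare}, this changes each integral by at most $Cj^2h^2$, which is acceptable because $h^2\le h^{1-\gamma}\ell^{2\gamma}\le h^{1-\gamma}\ell^\gamma$. The rounded times differ by at most $2\ell$. The rounded shifts have norm at most $4$ and differ by at most $4\ell^\gamma+2\sqrt d\,h^2\le C\ell^\gamma$. So~\eqref{eq:grid} bounds the rounded integrals by $Cj^3\sqrt{h\ell}$ and $Cj^3\sqrt{h\ell}\,\ell^\gamma$. Since $\gamma>1/2$ and $\ell>h$, we have $\sqrt{h\ell}\le h^{1-\gamma}\ell^\gamma$, and~\eqref{eq:sewing input} follows.

By~\eqref{eq:sewing input}, Lemma~\ref{lem:sewing} applies to $G(r,s):=F(r,z_s)$ with $L=Cj^3h^{1-\gamma}$. As $G(r,r)=(h^{-\alpha}u^j(X_r),h^{1-\alpha}\nabla u^j(X_r))$, multiplying its conclusion by $h^{\alpha-1}$ gives
\[2^j\|\iop u^j(X)\|_\tau+\|\iop\nabla u^j(X)\|_\tau\le Cj^32^{-(\alpha-\gamma)j}.\]
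Since $\gamma<\alpha$, the right side is at most $j^{-2}$ for large $j$.
\end{proof}

\appendix

\section{The sewing estimate}\label{s:young}

\begin{proof}[Proof of Lemma~\ref{lem:sewing}]
Fix $s<t$. For $n\in\N$, cut $[s,t]$ into $2^n$ equal intervals $[t_i,t_{i+1}]$ and let $S_n:=\sum_i\int_{t_i}^{t_{i+1}}G(r,t_i)\,dr$. By the uniform continuity of $G$, $S_n\to\int_s^tg_r\,dr$. The first hypothesis gives $|S_0|\le L(t-s)^\gamma$. The second, applied on each $[t_i,t_{i+1}]$ with $v$ its midpoint, gives
\[|S_{n+1}-S_n|\le2^nL\big(2^{-n}(t-s)\big)^{2\gamma}\le2^{(1-2\gamma)n}L(t-s)^\gamma.\]
Since $\gamma>1/2$, we can sum over $n$ to get $\big|\int_s^tg_r\,dr\big|\le C_\gamma L(t-s)^\gamma$.
\end{proof}

\end{document}
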